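\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}

\title[The dominant mass conjecture for power-law forces]{On the dominant mass conjecture in the $n$-body problem with power-law forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moeckel conjectured that a relative equilibrium of the planar $n$-body problem can be linearly stable only if one mass is much larger than all the others together. We study this question for the potentials $r^{-\alpha}$, $0<\alpha<2$. We prove it for every $n$, with no assumption on the masses or on the configuration, when $2-\alpha$ is smaller than a fixed multiple of a negative power of $\log n$. For $\alpha$ still closer to $2$ we show that the other bodies carry at most a fraction $C(2-\alpha)^2$ of the mass, where $C$ does not depend on $n$ and the exponent is optimal. For small $\alpha$, on the contrary, five equal masses can be linearly stable. The Newtonian exponent $\alpha=1$ is not covered.
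\end{abstract}

\maketitle

\section{Introduction}

We want to know which systems of point masses can rotate rigidly in a stable way. The bodies move in the plane and attract each other with a force proportional to $r^{-\alpha-1}$. Newton's law corresponds to $\alpha=1$. We take $0<\alpha<2$, since beyond the inverse cube force even a circular orbit of two bodies is unstable.

The subject begins with Gascheau and Routh, \cite{gas}, \cite{routh}. They found that the equilateral triangle of total mass $M$ is linearly stable if
\begin{equation}\label{routh}
\frac{m_1m_2+m_2m_3+m_3m_1}{M^2}<\frac13\Big(\frac{2-\alpha}{2+\alpha}\Big)^2,
\end{equation}
and unstable under the opposite strict inequality. For $\alpha=1$ one body must then carry more than $96\%$ of the mass. Maxwell's ring also needs a heavy centre, \cite{max}, and so do the stable families constructed by Moeckel, \cite{moe}.

Moeckel asked whether this is a general rule. In the list of Albouy, Cabral, and Santos, \cite[Problem 15]{acs}, the question is whether every linearly stable Newtonian relative equilibrium contains a body at least ten times heavier than all the others together. Roberts excluded $n\ge 24306$ equal masses by means of a trace inequality, \cite{rob}. Barutello, Jadanza, and Portaluri gave such a criterion for the potentials $r^{-\alpha}$ and applied it to regular polygons, \cite{bjp}. Recently Hu and Wu proved the Newtonian conjecture for $n=4$ with the help of interval arithmetic, \cite{huwu}. For $n\ge5$ we know of no exponent in $(0,2)$ for which it had been established. One obstacle is that the relative equilibria are not classified. Another is that the masses may have many different orders of magnitude, so that light bodies can form tight clusters.

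Here we prove the conjecture for any number of bodies when $\alpha$ is close to $2$. The admissible interval of exponents shrinks only like a negative power of $\log n$. We also find the optimal order of the dominance, and show that the conjecture is false when $\alpha$ is close to $0$. Our results do not decide the original, Newtonian, question.

In Section 2 we write the equations and an identity that measures how far the mass lies from the perpendicular bisector of a pair of bodies. In Section 3 we extract necessary conditions for stability from the characteristic polynomial. Section 4 treats two limit problems, one at each end of the interval of exponents. In Section 5 we show that, as $\alpha\to2$, every stable relative equilibrium approaches the second of these problems, and we collect the conclusions in Theorem \ref{main}. Section 6 describes what remains open.

\section{Relative equilibria for power-law forces}

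Let $n\ge3$ and $m_1\ge m_2\ge\dots\ge m_n>0$. Throughout the paper we write
$$a=\alpha+2,\qquad \eta=2-\alpha,\qquad r_{ij}=|q_i-q_j|,\qquad w_{ij}=m_jr_{ij}^{-a}.$$
The equations of motion are $\ddot q_i=\sum_{j\ne i}w_{ij}(q_j-q_i)$, with $q_i\in\mathbb R^2$. A relative equilibrium is a solution that rotates uniformly about the centre of mass, which we place at the origin. By a choice of units we make both the total mass and the angular velocity equal to $1$. The configuration then satisfies
\begin{equation}\label{cc}
q_i=\sum_{j\ne i}w_{ij}(q_i-q_j),\quad\text{that is,}\quad \sum_{j\ne i}m_j(r_{ij}^{-a}-1)(q_i-q_j)=0.
\end{equation}
Define the $n\times n$ matrix $L$, its diagonal entries, and its trace by
$$(Lv)_i=\sum_{j\ne i}w_{ij}(v_i-v_j),\qquad \ell_i=\sum_{j\ne i}w_{ij},\qquad T=\sum_i\ell_i.$$
This matrix is self-adjoint for the scalar product weighted by the masses. It annihilates the constant vectors and, by \eqref{cc}, fixes the two coordinate vectors of the configuration.

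The next identity implies $T\ge n-1$. Lower bounds for the spectrum of $L$ go back to Conley, Pacella, and Moeckel, see \cite{moecc}, \cite{albsun}, and we claim no novelty for this inequality. What we will use is the form of the remainder.

\begin{lemma}\label{pair}
For $i\ne j$ let
$$\Theta_{ij}=\frac1{r_{ij}^2}\sum_{k\ne i,j}m_k\,(r_{ik}^{-a}-r_{jk}^{-a})(r_{jk}^2-r_{ik}^2).$$
Then
\begin{equation}\label{theta}
\ell_i+\ell_j+w_{ij}+w_{ji}=2+\Theta_{ij},\qquad \sum_{i<j}\Theta_{ij}=n(T-n+1).
\end{equation}
If $D$ is the diameter of the configuration and $h_k$ the distance from $q_k$ to the perpendicular bisector of $q_iq_j$, then
\begin{equation}\label{bis}
\Theta_{ij}\ge 2aD^{-a-2}\sum_{k\ne i,j}m_kh_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Subtract the equations \eqref{cc} of the bodies $i$ and $j$, and take the scalar product with $2(q_i-q_j)/r_{ij}^2$. Since $2(q_i-q_k)\cdot(q_i-q_j)=r_{ij}^2+r_{ik}^2-r_{jk}^2$, and likewise with $i$ and $j$ exchanged, we get the first identity. Summing over the pairs gives the second. For \eqref{bis}, apply the mean value theorem to $x\mapsto x^{-a/2}$ and use $|r_{jk}^2-r_{ik}^2|=2r_{ij}h_k$.
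\end{proof}

Let $\Lambda\ge1$ be an upper bound for all the $\ell_i$. If $E$ is a set of bodies of total mass $m_E$ and $i\notin E$, H\"older's inequality gives
\begin{equation}\label{holder}
\sum_{k\in E}m_kr_{ik}^{1-a}\le\Lambda^{1-1/a}m_E^{1/a}.
\end{equation}
From \eqref{cc} and the definition of $\ell_i$ we then have, for every $\rho>0$,
\begin{equation}\label{size}
|q_i|\le\Lambda,\qquad D\le2\Lambda,\qquad \sum_{k:\ 0<r_{ik}\le\rho}m_k\le\Lambda\rho^a.
\end{equation}

\section{The characteristic polynomial}

Let $J$ be the rotation by $\pi/2$, acting on each body. Put $e_{ij}=(q_i-q_j)/r_{ij}$ and $E_{ij}=r_{ij}^{-a}(a\,e_{ij}e_{ij}^T-I)$. In the rotating frame the variational equations are
\begin{equation}\label{lin}
\ddot\xi+2J\dot\xi=V\xi,\qquad V=I+H,\qquad (H\xi)_i=\sum_{j\ne i}m_jE_{ij}(\xi_i-\xi_j).
\end{equation}
For the mass scalar product $V$ is symmetric and $J$ is skew-symmetric. Hence the characteristic polynomial is even, and we can write
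$$\det(\lambda^2I+2\lambda J-V)=\prod_{j=1}^{2n}(\lambda^2+s_j).$$
The relative equilibrium is \emph{spectrally stable} if all the $s_j$ are real and nonnegative. The translations contribute the values $s=1,1$, and the plane spanned by $q$ and $Jq$ contributes $s=0,\eta$. The relative equilibrium is \emph{linearly stable} if all the solutions of \eqref{lin} orthogonal to these two planes are bounded. Below, \emph{stable} always means spectrally stable, which is the weaker property.

For any $v>0$, system \eqref{lin} is equivalent to the first order system with matrix
$$A=\begin{pmatrix}0&vI\\ V/v&-2J\end{pmatrix},\qquad\text{for which}\qquad A^2=\begin{pmatrix}V&-2vJ\\-2JV/v&V-4I\end{pmatrix}.$$
The traces of $A^2$ and $A^4$ give $\sum s_j=2n-\tr H$ and $\sum s_j^2=\tr H^2-6\tr H+2n$. Computing the traces block by block, we find
\begin{equation}\label{sums}
\sum s_j=2n-\alpha T,\qquad \sum s_j^2=(a^2-2a+2)\tr L^2-a^2\Delta-6\alpha T+2n,
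\end{equation}
where
$$\Delta=\sum_i\sum_{j,k\ne i}w_{ij}w_{ik}\big(1-(e_{ij}\cdot e_{ik})^2\big).$$
In the stable case the first sum is at least $2+\eta$. This is the trace criterion of \cite{rob}, \cite{bjp}. By Lemma \ref{pair} it takes the form
\begin{equation}\label{trace}
0\le\frac1n\sum_{i<j}\Theta_{ij}=T-n+1\le\frac{(n-2)\eta}{\alpha}.
\end{equation}

For large $n$ we need a better bound on the individual $\ell_i$ than \eqref{trace} provides. We use the following theorem of Kahan, \cite{kahan}: if $S$ is a Hermitian matrix of order $N$ and $B$ is arbitrary, then the eigenvalues of $S$ and $S+B$ can be paired so that paired eigenvalues differ by at most $(\log_2N+2.038)\|B\|$, where $\|\cdot\|$ is the operator norm.

\begin{lemma}\label{log}
If $1\le\alpha<2$ and the relative equilibrium is stable, then $\ell_i\le72(5+\log_2n)^2$ for all $i$.
\end{lemma}

\begin{proof}
We have $\langle H\xi,\xi\rangle+\langle HJ\xi,J\xi\rangle=\alpha\langle L\xi,\xi\rangle\ge0$. Therefore $\|H\|$ is the largest eigenvalue of $H$, and $\|V\|=1+\|H\|$ is the largest eigenvalue of $V$. Take $v=\|V\|^{1/2}\ge1$. Then $A^2$ differs from $\operatorname{diag}(V,V)$ by a matrix of norm at most $2v+4\le6v$. Its eigenvalues are nonpositive, so Kahan's theorem gives $v^2\le6v(5+\log_2n)$. Finally $\alpha\ell_i$ is the trace of a diagonal $2\times2$ block of $H$, hence at most $2v^2$.
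\end{proof}

\section{Two limit problems}

\subsection{The logarithmic case}
At $\alpha=0$ the solutions of \eqref{cc} are the relative equilibria of point vortices. The centred square is a well-known stable one, \cite{cabsch}, and it also serves in our problem.

\begin{proposition}\label{small}
For all sufficiently small $\alpha>0$, five equal masses placed at the vertices and at the centre of a square form a linearly stable relative equilibrium.
\end{proposition}

\begin{proof}
Identify $\mathbb R^2$ with $\mathbb C$. Then \eqref{lin} reads
$$\ddot\xi+2\mathrm i\dot\xi=\xi+\tfrac\alpha2L\xi+\tfrac a2K\bar\xi,\qquad (K\xi)_j=\sum_{k\ne j}w_{jk}e_{jk}^2(\xi_j-\xi_k).$$
The configuration is a positive multiple of $(1,\mathrm i,-1,-\mathrm i,0)$. The orthogonal complement of the two trivial planes is spanned over $\mathbb C$ by the unit vectors $v_1,v_2,v_3$ in the directions
$$(1,-\mathrm i,-1,\mathrm i,0),\qquad(1,-1,1,-1,0),\qquad(1,1,1,1,-4).$$
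By symmetry, $Lv_p=l_pv_p$, $K\bar v_1=k_1v_1$, $K\bar v_2=k_2v_3$, and $K\bar v_3=k_2v_2$, with real coefficients that are continuous in $\alpha$. The complexified system splits into three systems of order four. Their eigenvalues $\mathrm i\sigma$ are given by
$$\big((\sigma+1)^2+\tfrac\alpha2l\big)\big((\sigma-1)^2+\tfrac\alpha2l'\big)=\tfrac{a^2}4k^2,$$
with $(l,l',k)=(l_1,l_1,k_1)$, $(l_2,l_3,k_2)$, and $(l_3,l_2,k_2)$.

At $\alpha=0$ the weights $w_{jk}$ equal $2/5$ for a radius, $1/5$ for a side, and $1/10$ for a diagonal. This gives $k_1=1/5$ and $k_2=2/\sqrt5$. Each equation becomes $(\sigma^2-1)^2=k^2$ with $0<k<1$, and has four simple real roots. Since the coefficients are real, the roots stay simple and real for small $\alpha$.
\end{proof}

\subsection{The coorbital problem for the inverse cube force}
The second limit problem describes $N\ge2$ satellites on the unit circle around a heavy body. For distinct positions and Newton's law it was studied in \cite{salo}, \cite{moe}. We need a version in which satellites may coincide and still interact.

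A \emph{coorbital system} consists of angles $\theta_i$ and numbers $\mu_i\ge0$, $\omega_{ij}\ge0$, where $1\le i,j\le N$ and $i\ne j$. With $c_{ij}=\cos(\theta_i-\theta_j)$ and $d_{ij}^2=2-2c_{ij}$, we require that:
\begin{itemize}
\item[(a)] $\mu_j=\omega_{ij}d_{ij}^4$ for all $i\ne j$;
\item[(b)] $\sum_{j\ne i}\omega_{ij}(d_{ij}^4-1)\sin(\theta_i-\theta_j)=0$ for all $i$;
\item[(c)] the product of the $\omega_{ij}$ along any cycle of indices is the same in both directions.
\end{itemize}
To such a system we attach the matrix $Y$ with entries
\begin{equation}\label{Y}
Y_{ij}=-\omega_{ij}P(c_{ij}),\quad Y_{ii}=\sum_{j\ne i}\omega_{ij}P(c_{ij}),\quad P(c)=2+c+4c(1-c)^2.
\end{equation}
The polynomial $P$ is increasing on $[-1,0]$ and positive on $[0,1]$. Moreover,
$$P(-1)=-15,\qquad P(-1/2)=-3,\qquad P(1/2)=P(1)=3.$$

\begin{proposition}\label{coorb}
There is a constant $C_0$, independent of $N$, with the following property. If $\mu_1\ge\dots\ge\mu_N$ and the eigenvalues of $Y$ lie in $[0,\beta]$, then $\mu_k\le C_0\beta k^{-4}$ for all $k$. If $\beta=0$, then all the $\omega_{ij}$ vanish.
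\end{proposition}

\begin{proof}
The last claim follows from the first. Indeed, if all $\mu_j=0$, then $\omega_{ij}>0$ forces $c_{ij}=1$, so that $\tr Y=3\sum\omega_{ij}$. It is enough to prove the first claim for $\beta>0$, and by homogeneity for $\beta=1$.

Call the satellite $j$ \emph{massive} if $\mu_j>0$. By (a), a massive satellite coincides with no other one, and if $j$ is not massive then $\omega_{ij}=0$ unless $d_{ij}=0$. For $d_{ij}>0$ put
$$F_{ij}=\frac{P(c_{ij})}{d_{ij}^4}=c_{ij}+\frac{2+c_{ij}}{d_{ij}^4},\qquad G_{ij}=(1-d_{ij}^{-4})\sin(\theta_i-\theta_j).$$
Then $G_{ij}=0$ only for $c_{ij}=1/2$, where $F_{ij}=3$, and for $c_{ij}=-1$, where $F_{ij}=-15/16$.

Suppose that only the first satellite is massive. Then (b) gives $G_{21}=0$. The indicator vector of the satellites located at $\theta_2$ is an eigenvector of $Y$ with eigenvalue $\mu_1F_{21}$. Hence $\mu_1\le1/3$.

Suppose now that there are at least two massive satellites, and let all indices run over these only. By (c), $Y$ has the same characteristic polynomial as the symmetric matrix obtained by replacing $\omega_{ij}$ with $(\omega_{ij}\omega_{ji})^{1/2}$ off the diagonal. The entries of that matrix and condition (b) give
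\begin{equation}\label{three}
0\le\sum_{j\ne i}\mu_jF_{ij}\le1,\qquad(\mu_i\mu_j)^{1/2}|F_{ij}|\le1,\qquad\sum_{j\ne i}\mu_jG_{ij}=0.
\end{equation}

If $k\ge4$, two of the first $k$ satellites are at an angle of at most $2\pi/k$. For them $F_{ij}\ge(k/2\pi)^4$, so $\mu_k\le(2\pi/k)^4$. Next, $P$ has a single zero in $[-1,1]$, and three points of the circle can have equal mutual cosines only if these are $1$ or $-1/2$. By compactness, among any three points there is a pair for which $|P(c_{ij})|$, and so $|F_{ij}|$, exceeds a positive absolute constant. Thus $\mu_3$ is bounded too, and so is $\sum_{k\ge3}\mu_k$.

It remains to bound $\mu_1$. Assume that $\mu_1\to\infty$ along a sequence of systems, in which $N$ may vary. Consider an index $i\ge2$ for which $\sum_{j\ne1,i}\mu_j=O(1)$. Since $F_{ij}\ge d_{ij}^{-4}-1$, the first relation in \eqref{three} gives
$$\sum_{j\ne i}\mu_jd_{ij}^{-4}\le\mu_1+O(1),\qquad\mu_1F_{i1}\le O(1).$$
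In particular $d_{i1}$ stays away from zero. As $|G_{ij}|\le1+d_{ij}^{-3}$, the third relation and H\"older's inequality give $\mu_1G_{i1}=O(\mu_1^{3/4})$. So $G_{i1}\to0$ and $\limsup F_{i1}\le0$, which means that $F_{i1}\to-15/16$.

This applies to $i=2$, and then the second relation in \eqref{three} shows that $\mu_2$ is bounded. Consequently it applies, uniformly, to all $i\ge2$. But then $\sum_{j\ne1}\mu_jF_{1j}<0$, in contradiction with \eqref{three}.
\end{proof}

\section{The vicinity of the inverse cube law and the main result}

In the first two subsections $n$ is fixed, and we follow an arbitrary sequence of stable relative equilibria with $\alpha\to2$. The masses vary along the sequence, and we pass to subsequences when needed. By \eqref{trace},
\begin{equation}\label{limit}
T\to n-1,\qquad\Theta_{ij}\to0\quad\text{for all }i\ne j.
\end{equation}
In particular \eqref{holder} and \eqref{size} hold with a fixed $\Lambda$, and we may assume that the masses and the positions converge.

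\subsection{The appearance of a dominant mass}

\begin{proposition}\label{dom}
Along such a sequence, $m_1\to1$.
\end{proposition}

\begin{proof}
Otherwise $m_1$ and $m_2$ have positive limits, and by \eqref{size} no other body approaches $q_1$ or $q_2$. Let $k\ge3$. Applying \eqref{bis} to the pairs $(1,k)$ and $(2,k)$, we see that $q_k$ tends to the third vertex of an equilateral triangle with base $q_1q_2$.

Two bodies cannot tend to the same vertex, since their bisector would pass arbitrarily close to all three vertices of that triangle. Hence $n\le4$. The configuration is not collinear, so $0,1,1$ are eigenvalues of $L$. If $n=4$, the remaining eigenvalue tends to $1$ by \eqref{limit}. Thus $\tr L^2\to n-1$, and \eqref{sums} gives
$$2\le\sum s_j^2=2-16\Delta+o(1).$$
So $\Delta\to0$. But $\Delta$ contains the term $w_{31}w_{32}(1-(e_{31}\cdot e_{32})^2)$, whose limit is positive.
\end{proof}

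\subsection{The size of the satellites}

\begin{proposition}\label{sharp}
Along such a sequence, $\limsup m_k/\eta^2\le C_0k^{-4}$ for $2\le k\le n$.
\end{proposition}

\begin{proof}
In this proof $i$ and $j$ run over $2,\dots,n$. Write $q_i-q_1=R_iu_i$ with $|u_i|=1$, and put $t_i=Ju_i$. By \eqref{size} the $R_i$ are bounded above and away from zero. The difference of the equations \eqref{cc} for the bodies $i$ and $1$ is
\begin{equation}\label{rel}
\big(1-(m_1+m_i)R_i^{-a}\big)R_iu_i=\sum_{j\ne i}\big[w_{ij}(q_i-q_j)+m_jR_j^{1-a}u_j\big].
\end{equation}
By \eqref{holder} and Proposition \ref{dom} the right side tends to zero, so $R_i\to1$. Let $\kappa=\sum_{i\ne j}w_{ij}$. Then $T=n-1+\kappa+o(1)$, hence $\kappa\to0$.

Put $\nu=\max(\kappa,\eta^2)$. Since $n\ge3$, we have $m_j\le D^aw_{ij}=O(\nu)$, and \eqref{rel} gives $R_i=1+O(\nu)$. We may assume that
$$\frac{w_{ij}}\nu\to\omega_{ij},\qquad\frac{m_j}\nu\to\mu_j,\qquad\frac{\eta}{\sqrt\nu}\to\gamma,\qquad u_i\to(\cos\theta_i,\sin\theta_i).$$
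These limits form a coorbital system. Indeed, (a) comes from $m_j=w_{ij}r_{ij}^a$, (b) from the component of \eqref{rel} along $t_i$, and (c) from $m_iw_{ij}=m_jw_{ji}$. Moreover,
\begin{equation}\label{angles}
(e_{ij}\cdot t_i)^2\to\frac{1+c_{ij}}2,\qquad(e_{ij}\cdot t_i)(e_{ij}\cdot t_j)\to\frac{1+c_{ij}}2.
\end{equation}
This is clear when $d_{ij}>0$. When $d_{ij}=0$, it follows from \eqref{bis} and \eqref{limit}: the distance from $q_1$ to the bisector of $q_iq_j$ tends to zero, so $e_{ij}$ becomes tangent to the circle.

In the variables $\zeta_i=\xi_i-\xi_1$, system \eqref{lin} becomes $\ddot\zeta+2J\dot\zeta=W\zeta$, where
$$(W\zeta)_i=\zeta_i+(m_1+m_i)E_{1i}\zeta_i+\sum_{j\ne i}m_j\big[E_{ij}(\zeta_i-\zeta_j)+E_{1j}\zeta_j\big].$$
We use the basis $u_i,t_i$ for each body. The component of \eqref{rel} along $u_i$ gives
$$1-(m_1+m_i)R_i^{-a}=\nu\sum_{j\ne i}\big[\omega_{ij}(1-c_{ij})+\mu_jc_{ij}\big]+o(\nu).$$
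With \eqref{angles}, the tangential entries of $W/\nu$ therefore tend to
$$\sum_{j\ne i}\big[\omega_{ij}(2+c_{ij})+\mu_jc_{ij}\big]\quad\text{and}\quad-\omega_{ij}(2+c_{ij})-\mu_jc_{ij},$$
on and off the diagonal, respectively. By (a) these are the entries \eqref{Y}. Listing the radial coordinates first, we get
$$\lambda^2I+2\lambda J-W=\begin{pmatrix}(\lambda^2-a)I+O(\nu)&-2\lambda I+O(\nu)\\2\lambda I+O(\nu)&\lambda^2I-\nu Y+o(\nu)\end{pmatrix}.$$

Now set $\lambda=\nu^{1/4}z$. For $z$ in a compact set the upper left block is invertible, and its Schur complement is, uniformly in $z$,
$$\frac{\lambda^2(\lambda^2+\eta)}{\lambda^2-a}I-\nu Y+o(\nu)=-\frac\nu4\big[(z^4+\gamma z^2)I+4Y+o(1)\big].$$
By stability and Hurwitz's theorem, all the roots of $\det[(z^4+\gamma z^2)I+4Y]$ are imaginary. So for each eigenvalue $y$ of $Y$ both roots of $s^2-\gamma s+4y$ are real and nonnegative, that is, $0\le y\le\gamma^2/16$.

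We can now apply Proposition \ref{coorb} with $\beta=\gamma^2/16$. If $\gamma=0$, then $\nu=\kappa$ eventually and $\sum\omega_{ij}=1$, which that proposition excludes. Hence $\gamma>0$. Since the body $k$ is the $(k-1)$-th satellite,
$$\frac{m_k}{\eta^2}\to\frac{\mu_k}{\gamma^2}\le\frac{C_0}{16(k-1)^4}\le\frac{C_0}{k^4}.$$
Every subsequence has a further subsequence of this kind, so the proof is complete.
\end{proof}

\subsection{Dependence on the number of bodies}
When $n$ is large, \eqref{trace} controls the $\Theta_{ij}$ only on average. We show that three bodies with small mutual $\Theta_{ij}$ are enough.

\begin{proposition}\label{uniform}
There is an absolute constant $C$ such that every stable relative equilibrium with $n\ge5$ and $1\le\alpha<2$ satisfies
$$1-m_1\le C(\log n)^C\eta^{1/60}.$$
\end{proposition}

\begin{proof}
Let $\Lambda$ be the bound in Lemma \ref{log}. We write $X\lesssim X'$ for the inequality $X\le C\Lambda^CX'$ with an absolute constant $C$. Note that $3\le a<4$. Put
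$$\tau=m_2,\qquad\delta=\eta^{1/2}\tau^{-5/6},\qquad\rho=\delta^{1/5}.$$
We first prove that $\tau\lesssim\eta^{1/20}$. We may assume that $\delta$ is smaller than any prescribed quantity of the form $1/(C\Lambda^C)$, since otherwise this bound is immediate.

\emph{A close pair.} By \eqref{trace}, the mean of $\Theta_{ij}$ over the pairs in $\{3,\dots,n\}$ is at most $2n\eta/(n-3)\le5\eta$. So this set contains three bodies whose mutual $\Theta_{ij}$ are at most $15\eta$. By \eqref{bis}, the points $q_1$ and $q_2$ are at distance $\lesssim(\eta/\tau)^{1/2}$ from each of the three bisectors. By \eqref{size}, $r_{12}\ge(\tau/\Lambda)^{1/3}$. Hence each bisector makes an angle $\lesssim\delta$ with the line $q_1q_2$, and each of the three midpoints is at distance $\lesssim\delta$ from this line. The same is then true of the three bodies. The chords that join them are almost perpendicular to the line, so their lengths are $\lesssim\delta$.

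Let $i,j$ be two of these bodies. By \eqref{theta} we can label them so that $\ell_i\le1+8\eta$, and by \eqref{size} we have $m_i\lesssim\delta$. Take coordinates $(x,y)$ with origin at $q_i$ and with the $x$-axis parallel to the bisector of $q_iq_j$. Write $r_k=r_{ik}$. Then \eqref{bis} and \eqref{cc} give
\begin{equation}\label{local}
\sum_km_k|y_k|\lesssim\delta,\quad\ \sum_{k\ne i}m_k(r_k^{-a}-1)\lesssim\delta,\quad\ \sum_{k\ne i}m_k(r_k^{-a}-1)x_k=0.
\end{equation}

\emph{The balance at this pair.} Let $E_+$ be the set of bodies with $x_k>0$ and $E_-$ the set of bodies $k\ne i$ with $x_k\le0$. Denote their masses by $m_\pm$. We have $0\le r_k-|x_k|\le|y_k|\le r_k$. Separating the terms with $r_k\le\rho$ from the others, we obtain
$$\sum_{k\ne i}m_k|r_k^{-a}-1|\,|y_k|\lesssim\rho+\rho^{-4}\delta\lesssim\rho.$$
Put $\psi(r)=(r^{-a}-1)(1-r)\ge0$ and $\chi(r)=(r^{-a}-1)(1+r)$. The sum and the difference of the last two relations in \eqref{local} now give
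\begin{equation}\label{sides}
\sum_{k\in E_\pm}m_k\psi(r_k)+\sum_{k\in E_\mp}m_k\chi(r_k)\lesssim\rho.
\end{equation}

\emph{The balance between the two sides.} Multiply the second form of \eqref{cc} for the body $k$ by $m_k$ and sum over $E_+$. The internal terms cancel, and
$$\sum_{k\in E_+}\sum_{l\notin E_+}m_km_l(r_{kl}^{-a}-1)(x_k-x_l)=0.$$
The terms with $l=i$ contribute $\lesssim\delta$, by \eqref{holder}. For $l\in E_-$ we have
$$r_k+r_l-|y_k|-|y_l|\le x_k-x_l\le r_{kl}\le r_k+r_l.$$
The sum of $m_km_lr_{kl}^{1-a}$ over the pairs with $r_{kl}\le\rho$ is at most $\Lambda\rho$. For the other pairs, $r_{kl}^{1-a}\le(r_k+r_l)^{1-a}+3\rho^{-4}(|y_k|+|y_l|)$. It follows that
\begin{equation}\label{cross}
\sum_{k\in E_+}\sum_{l\in E_-}m_km_l\big[r_k+r_l-(r_k+r_l)^{1-a}\big]\lesssim\rho.
\end{equation}
By convexity, $(r+r')^{1-a}\le2^{-a}(r^{1-a}+r'^{\,1-a})$. Also,
$$r-2^{-a}r^{1-a}+\tfrac14\chi(r)\ge\tfrac14(r^{-a}+3r-1)\ge\tfrac12\qquad\text{for all }r>0.$$
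So the bracket in \eqref{cross} is at least $1-\frac14(\chi(r_k)+\chi(r_l))$. Together with \eqref{sides} this gives $m_+m_-\lesssim\rho$.

\emph{Conclusion.} As $m_++m_-\ge1/2$, one side has mass $\lesssim\rho$. Say it is $E_-$, the other case being symmetric. Since $\chi(r_k)\ge-1-2\Lambda$, \eqref{sides} gives $\sum_{E_+}m_k\psi(r_k)\lesssim\rho$. But $\psi(r)\ge(1-r)^2/r$. If $e$ is the point with coordinates $(1,0)$, we obtain with the help of \eqref{local} that
$$\sum_km_k|q_k-e|^2\lesssim\rho.$$
Hence $\tau r_{12}^2\lesssim\rho$, so $\tau^{5/3}\lesssim\eta^{1/10}\tau^{-1/6}$, and $\tau\lesssim\eta^{1/20}$ as claimed.

Finally, cover the configuration by $\lesssim\tau^{-2/3}$ sets of diameter $\tau^{1/3}$. By \eqref{size}, the bodies other than the first that lie in one of these sets have total mass at most $\tau+\Lambda\tau$. Therefore $1-m_1\lesssim\tau^{1/3}\lesssim\eta^{1/60}$.
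\end{proof}

\subsection{Equal masses}
In this case one explicit interval of exponents works for all $n$.

\begin{proposition}\label{equal}
If $15/8\le\alpha<2$, no relative equilibrium of $n\ge3$ equal masses is stable.
\end{proposition}

\begin{proof}
Let $n\ge4$, and put $X_{ij}=1-r_{ij}^2$ and $\Psi_{ij}=(r_{ij}^{-a}-1)X_{ij}$. Taking the scalar product of \eqref{cc} with $q_i$ and summing, we get $\sum_{i<j}(r_{ij}^{-a}-1)r_{ij}^2=0$. Hence $T-n+1=\frac2n\sum_{i<j}\Psi_{ij}$. By \eqref{trace}, stability forces the mean of the $\Psi_{ij}$ to be less than $\eta/\alpha\le1/15$.

For any four of the bodies there are numbers $b_i$ with $\sum b_i=0$, $\sum b_iq_i=0$, and $\sum b_i^2=1$. They satisfy $\sum_{i<j}b_ib_jX_{ij}=-1/2$ and $\sum_{i<j}b_i^2b_j^2\le3/8$. So the sum of the six $X_{ij}^2$ is at least $2/3$. Since $a\ge3$, we have $\Psi_{ij}\ge(1-2^{-3/2})\min(X_{ij}^2,1)$; for $-1\le X_{ij}\le0$ this uses the concavity of $x\mapsto1-(1+x)^{-3/2}$. Averaging over all sets of four bodies, we find that the mean of the $\Psi_{ij}$ is at least $(1-2^{-3/2})/9>1/15$.

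For $n=3$, the equilateral triangle is unstable by Routh's criterion. For the collinear configuration, $T=1+3/(1+2^{1-a})>3$, which violates \eqref{trace}.
\end{proof}

\subsection{The main result}
We gather what has been proved, writing again $M$ for the total mass.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for the planar problem of $n\ge3$ bodies with masses $m_1\ge\dots\ge m_n>0$ and potential $r^{-\alpha}$.
\begin{enumerate}
\item For $1\le\alpha<2$, every spectrally stable relative equilibrium satisfies
$$M-m_1\le C(\log n)^C(2-\alpha)^{1/60}M.$$
In particular, $m_1\ge10(m_2+\dots+m_n)$ whenever $2-\alpha\le\big(11C(\log n)^C\big)^{-60}$.
\item For every $n$ there is $\alpha_n<2$ such that, for $\alpha_n<\alpha<2$, every spectrally stable relative equilibrium satisfies
$$m_k\le C\,\frac{(2-\alpha)^2}{k^4}\,M\quad(2\le k\le n),\qquad M-m_1\le C(2-\alpha)^2M.$$
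Already for $n=3$, the exponent of $2-\alpha$ cannot be increased.
\item For $15/8\le\alpha<2$, every relative equilibrium with equal masses is spectrally unstable.
\item For all sufficiently small $\alpha>0$, there is a linearly stable relative equilibrium of five equal masses.
\end{enumerate}
\end{theorem}

\begin{proof}
If the first inequality in (2) failed with $C=2C_0$ for exponents arbitrarily close to $2$, we would contradict Proposition \ref{sharp}. Summing over $k$ gives the second inequality, and \eqref{routh} shows that the exponent is optimal. Item (1) is Proposition \ref{uniform} for $n\ge5$. For $n=3,4$ it follows from (2) after enlarging $C$. Items (3) and (4) are Propositions \ref{equal} and \ref{small}.
\end{proof}

\section{Conclusions and open questions}

Whether stability requires a dominant mass depends on the force law. Near the inverse cube force it does, for any number of bodies, and the masses obey a bound of the same order as Routh's. Near the logarithmic potential it does not. So a proof of Moeckel's conjecture for $\alpha=1$ has to use the value of the exponent, and cannot rest on homogeneity and attraction alone. That case remains open for $n\ge5$.

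Two smaller questions also remain. The first is whether a single interval $(\alpha_0,2)$ works for all $n$ and all masses. The proof of Proposition \ref{uniform} uses $n$ only through Lemma \ref{log}, so it would be enough to bound the numbers $\ell_i$ of a stable relative equilibrium independently of $n$. The second is the best value of the constant in the inequality $M-m_1\le C(2-\alpha)^2M$. The equilateral triangle shows that it is at least $1/48$.

\begin{thebibliography}{99}

\bibitem{acs} A.~Albouy, H.E.~Cabral, and A.A.~Santos, Some problems on the classical $n$-body problem, {\it Celestial Mech.\ Dynam.\ Astronom.} {\bf 113} (2012), 369--375.

\bibitem{albsun} A.~Albouy and J.~Sun, On the eigenvalues of a central configuration, arXiv:2512.00661.

\bibitem{bjp} V.~Barutello, R.D.~Jadanza, and A.~Portaluri, Linear instability of relative equilibria for $n$-body problems in the plane, {\it J.\ Differential Equations} {\bf 257} (2014), 1773--1813.

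\bibitem{cabsch} H.E.~Cabral and D.S.~Schmidt, Stability of relative equilibria in the problem of $N+1$ vortices, {\it SIAM J.\ Math.\ Anal.} {\bf 31} (1999/2000), 231--250.

\bibitem{gas} G.~Gascheau, Examen d'une classe d'\'equations diff\'erentielles et application \`a un cas particulier du probl\`eme des trois corps, {\it C.\ R.\ Acad.\ Sci.} {\bf 16} (1843), 393--394.

\bibitem{huwu} X.~Hu and L.~Wu, Moeckel's stability conjectures for circular relative equilibria and regimes of elliptic instability in the planar four-body problem, arXiv:2612.05960.

\bibitem{kahan} W.~Kahan, Spectra of nearly Hermitian matrices, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 48} (1975), 11--17.

\bibitem{max} J.C.~Maxwell, {\it On the Stability of the Motion of Saturn's Rings}, Macmillan, Cambridge, 1859.

\bibitem{moecc} R.~Moeckel, On central configurations, {\it Math.\ Z.} {\bf 205} (1990), 499--517.

\bibitem{moe} R.~Moeckel, Linear stability of relative equilibria with a dominant mass, {\it J.\ Dynam.\ Differential Equations} {\bf 6} (1994), 37--51.

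\bibitem{rob} G.E.~Roberts, Spectral instability of relative equilibria in the planar $n$-body problem, {\it Nonlinearity} {\bf 12} (1999), 757--769.

\bibitem{routh} E.J.~Routh, On Laplace's three particles, with a supplement on the stability of steady motion, {\it Proc.\ London Math.\ Soc.} {\bf 6} (1875), 86--97.

\bibitem{salo} H.~Salo and C.F.~Yoder, The dynamics of coorbital satellite systems, {\it Astron.\ Astrophys.} {\bf 205} (1988), 309--327.

\end{thebibliography}

\end{document}
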